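\documentclass[prd,reprint]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Stable versus unstable non-abelian magnetic black strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear mode stability of the $(d+1)$-dimensional magnetic black strings of Mazharimousavi and Halilsoy in Einstein-Yang-Mills-Born-Infeld theory. No symmetry is imposed on the perturbations, and the dimension, length, Born-Infeld parameter, compact gauge group and embedding of the magnetic field are arbitrary. There is no Gregory-Laflamme instability, and stability is equivalent to an explicit inequality on highest weights. The original strings, with gauge group $SO(d-1)$, are always unstable. The same metrics with gauge group $SO(d-2)$ are stable for every $d\geq 4$ except $d=5$. We also prove that asymptotically flat strings with this magnetic field exist in every dimension, and that the known strings are their near-horizon limits.
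\end{abstract}

\maketitle

\section{Introduction}

A black string has a horizon that extends along a translation-invariant direction. In vacuum a long string suffers from the Gregory-Laflamme (GL) instability \cite{GL}. Abelian magnetic charge can remove this instability \cite{Miy,Bena}. A Yang-Mills (YM) field is more delicate, since it can carry unstable modes of its own \cite{BL,Laq}. Non-abelian strings have been found numerically in five dimensions \cite{BHR}. In arbitrary dimension, Mazharimousavi and Halilsoy obtained exact strings of Einstein-Yang-Mills-Born-Infeld (EYMBI) theory by lifting dilatonic black holes with a Wu-Yang field \cite{MH}. These solutions, like their extension to $p$-branes \cite{MH2}, are not asymptotically flat. Their dynamical stability was left open in \cite{MH}.

The closest earlier stability results concern compactifications. Randjbar-Daemi, Salam and Strathdee \cite{RSS} and Schellekens \cite{Sch} studied Einstein-Yang-Mills (EYM) theory on flat space times a sphere, with a tuned cosmological constant. They found that the presence of tachyons depends on the gauge group. DeWolfe \emph{et al.} \cite{DeW} treated anti-de Sitter space times a sphere with an abelian flux. We use the harmonic methods of these papers. Massive gravitons on the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} were studied in \cite{Kang,DD}, and the $SO(n)$ form of the magnetic field appears in the black holes of Gibbons and Townsend \cite{GT}.

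We go beyond \cite{MH} in two ways. First, we construct an asymptotically flat string for each horizon radius above a critical value and recover the strings of \cite{MH} as a limit. Second, we give a necessary and sufficient condition, Eq.~(\ref{crit}), for the mode stability of the limiting strings with any compact gauge group. It produces stable non-abelian black strings in every spacetime dimension $d+1\geq 7$. To our knowledge neither the asymptotically flat family for $d\geq5$ nor this criterion has been obtained before.

\section{EYMBI theory in brief}

Put $n=d-2\geq 2$. Let $G$ be a compact group and $\langle\,,\rangle$ an invariant inner product on its Lie algebra $\mathfrak g$. The action in $n+3$ dimensions is
\begin{gather}
I\propto\int\sqrt{-g}\,\big(\mathcal R-W(\mathcal F)\big),\quad
\mathcal F=\langle F_{MN},F^{MN}\rangle,\nonumber\\
W=4\beta^2\Big(\sqrt{1+\mathcal F/2\beta^2}-1\Big).
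\end{gather}
We allow $\beta=\infty$, for which $W=\mathcal F$. The field equations are
\begin{equation}
\mathcal R_{MN}=2\zeta S_{MN}-\sigma g_{MN},\qquad D^M(\zeta F_{MN})=0,\label{eom}
\end{equation}
where $S_{MN}=\langle F_{MK},F_N{}^K\rangle$ and
\begin{align}
\zeta&=\frac{dW}{d\mathcal F}=\Big(1+\frac{\mathcal F}{2\beta^2}\Big)^{-1/2},\nonumber\\
\sigma&=\frac{2\zeta\mathcal F-W}{n+1}=\frac{2\zeta^2\mathcal F}{(n+1)(1+\zeta)}.
\end{align}

Choose a nontrivial homomorphism $\iota:Spin(n)\to G$, and let the YM potential be the image of the spin connection of the unit sphere $S^n$. Indices $i,j,k,l$ refer to an orthonormal frame on this sphere. Then $F_{kl}=\iota E_{kl}$, where $E_{kl}^{ij}=\delta_k^i\delta_l^j-\delta_k^j\delta_l^i$, and the charge $Q$ is defined by
\begin{equation}
\langle F_{ij},F_{kl}\rangle=Q^2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).\label{Q}
\end{equation}
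For $n=4$ a multiple of $\epsilon_{ijkl}$ may be added to (\ref{Q}). It does not affect the backgrounds. We decompose
\begin{equation}
\mathfrak g=\iota(\mathfrak{so}(n))\oplus\mathfrak m
\end{equation}
orthogonally. The Wu-Yang field of \cite{MH} has $G=SO(n+1)$, and $\mathfrak m$ is then the vector representation $\mathbf n$.

\section{EYMBI black strings}

Consider the line element
\begin{equation}
ds^2=-U^2dt^2+dx^2+Z^2dz^2+R^2d\Omega_n^2,\label{ansatz}
\end{equation}
where $U,Z,R$ depend only on $x$. The YM equations hold because $F$ is covariantly constant on the sphere, and $\mathcal F=n(n-1)Q^2/R^4$. With $v=UZR^n$, the Einstein equations are
\begin{equation}
\Big(v\frac{U'}{U}\Big)'=\Big(v\frac{Z'}{Z}\Big)'=v\sigma,\qquad
\Big(v\frac{R'}{R}\Big)'=vP,\label{ode}
\end{equation}
together with the vanishing of
\[
\mathcal C=\frac{v'^2}{v^2}-\frac{U'^2}{U^2}-\frac{Z'^2}{Z^2}-n\frac{R'^2}{R^2}-\frac{n(n-1)}{R^2}+W .
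\]
Here
\begin{gather}
P=\frac{(n-1)(1-p)}{R^2},\qquad p=\frac{2\zeta Q^2}{sR^2},\nonumber\\
s=\frac{(n+1)(1+\zeta)}{n+1+\zeta}\in(1,2).\label{s}
\end{gather}
For finite $\beta$ one has
\begin{equation}
p^2=\frac{8\beta^2Q^2}{n(n-1)}\,\frac{1-\zeta^2}{s^2},\label{p}
\end{equation}
and both $\zeta$ and $s$ increase with $R$. Thus $p$ decreases strictly to zero, as it also does for $\beta=\infty$. The equation $p=1$ has a root $R=A$ exactly when
\begin{equation}
8\beta^2Q^2>n(n-1).\label{thr}
\end{equation}
If (\ref{thr}) fails we set $A=0$. In both cases $P$ has the sign of $R-A$.

Place a regular nondegenerate horizon of radius $R_h$ at $x=0$, and scale $t$ so that $v'(0)=1$. Equations (\ref{ode}) become
\begin{gather}
v=x+\int_0^x(x-x_1)(2\sigma+nP)\,v\,dx_1,\nonumber\\
\frac{R'}{R}=\frac1v\int_0^x vP\,dx_1,\qquad
\frac{Z'}{Z}=\frac1v\int_0^x v\sigma\,dx_1 .\label{int}
\end{gather}
For small $x$ these define a contraction for the pair $(v/x,R)$, both on continuous functions and on analytic functions of $x^2$. Hence there is a unique local solution. It is analytic at the horizon and continuous in $R_h$. Equations (\ref{ode}) imply $(v^2\mathcal C)'=0$, and $v^2\mathcal C$ vanishes at $x=0$, so the constraint holds.

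If $R_h<A$, then (\ref{int}) gives $R'<0$ throughout the static region, and the solution cannot be asymptotically flat. If $R_h=A$, then $R\equiv A$.

If $R_h>A$, the functions $v,U,Z,R$ all increase. Since $\sigma$ and $P$ are bounded for $R\geq R_h$, Eq.~(\ref{int}) excludes blow-up at finite $x$. To find the asymptotics, set $d\tau=dx/R$, $u=R'$ and $y=R(UZ)'/(UZ)$. Then $u,y>0$ and
\begin{align}
du/d\tau&=(n-1)(1-p-u^2)-uy,\nonumber\\
dy/d\tau&=2R^2\sigma-(n-1)uy-y^2 .
\end{align}
The first equation keeps $u<1$, so $\tau\to\infty$ as $x\to\infty$. The second bounds $y$ at large $\tau$. Since $p\leq p(R_h)<1$, the first equation then bounds $u$ away from zero, and $R$ grows exponentially in $\tau$.

It follows that $p$ and $R^2\sigma$, which are $O(R^{-2})$, decay exponentially. The second equation shows that $y$ does too, and the first shows the same for $1-u$. Therefore $\ln(UZ)=\int y\,d\tau$ converges. The increasing functions $U$ and $Z$ have finite limits, and $R'\to1$. We have proved the following.

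\emph{For every $R_h>A$ there is exactly one asymptotically flat black string of the form (\ref{ansatz}), up to rescalings of $t$ and $z$. There is none for $R_h\leq A$.}

As for the black holes of \cite{GT}, asymptotic flatness is meant in the weak sense: the metric tends to the flat one, but the YM energy diverges for $n\geq3$. For $n=2$ and $\beta=\infty$ we recover the known abelian metric \cite{GHT}.

Assume (\ref{thr}) from now on. As $R_h\to A$, the solutions converge on compact intervals of $x$ to the one with $R\equiv A$. After rescaling the coordinates, this limit is
\begin{multline}
ds^2=\ell^2\big(-\sinh^2\!\rho\,dt^2+d\rho^2+\cosh^2\!\rho\,dz^2\big)\\+A^2d\Omega_n^2,\label{btz}
\end{multline}
where $\sigma=2/\ell^2$. Equivalently,
\begin{equation}
\frac{A^2}{\ell^2}=\frac{(n-1)(s-1)}{2}=\frac{n(n-1)\zeta}{2(n+1+\zeta)} .\label{ell}
\end{equation}
This is BTZ$\,\times S^n$. It is also the string of \cite{MH}, whose metric has
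\begin{gather*}
-g_{tt}=f_1=\Xi\,(r^{2n/d}-r_+^{2n/d}),\\
g^{rr}=f_2=r^{4/d}f_1,\qquad g_{zz}=r^{2n/d}.
\end{gather*}
The substitution $r^{n/d}=r_+^{n/d}\cosh\rho$ gives (\ref{btz}) with $\ell^2=d^2/(n^2\Xi)$.

Since $f_1\neq f_2$, the temperature is $\sqrt{f_1'f_2'}/4\pi=n\Xi r_+^{n/d}/(2\pi d)$, rather than $f_1'/4\pi$. It is proportional to the entropy, so the heat capacity equals the entropy. The divergence reported in \cite{MH} for $d=4$ is therefore absent.

\section{Growing modes on the BTZ factor}

A \emph{growing mode} is a linearized solution proportional to $e^{\Omega t+iqz}$, with $\mathrm{Re}\,\Omega>0$ and $q$ real, which is smooth on the future horizon, normalizable, and not pure gauge. We call a string \emph{stable} if it has no growing mode. Allowing all real $q$ covers every length of the string.

Normalizability means that each three-dimensional field has the faster of its two fall-offs. Its orthonormal components and their derivatives are then $O(e^{-\Delta\rho})$. Here $\Delta=1+\sqrt{1+m^2\ell^2}$ for scalars and massive gravitons, and $\Delta=1+m\ell$ for Proca fields. Maxwell field strengths are $O(e^{-2\rho})$, and the massless graviton obeys the Brown-Henneaux conditions. Indices $\mu,\nu,\alpha,\kappa$ refer to the BTZ factor, and $\Box=\nabla^\mu\nabla_\mu$.

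\emph{Scalars.} Let $\Box c=m^2c$ and $c=e^{\Omega t+iqz}\chi(\rho)/\cosh\rho$. Then
\begin{multline}
\frac{(\tanh\rho\,\chi')'}{\tanh\rho}=\Big(1+m^2\ell^2+\frac{1+q^2}{\cosh^2\rho}+\frac{\Omega^2}{\sinh^2\rho}\Big)\chi .\label{scal}
\end{multline}
Suppose the Breitenlohner-Freedman (BF) bound $m^2\ell^2\geq-1$ holds \cite{BF}. Multiply (\ref{scal}) by $\bar\chi\tanh\rho$ and integrate. The horizon term vanishes because $\chi\sim\rho^\Omega$. The term at infinity vanishes because $\chi$ is bounded and $\chi'\to0$. Hence $\Omega^2$ is real and negative, and there is no growing mode.

If $m^2\ell^2<-1$, take $q=0$ and consider the Rayleigh quotient for $-\Omega^2$,
\begin{equation}
\frac{\int\tanh\rho\,\big[\chi'^2+(1+m^2\ell^2+\cosh^{-2}\!\rho)\chi^2\big]d\rho}
{\int\tanh\rho\,\sinh^{-2}\!\rho\;\chi^2\,d\rho}.\label{ray}
\end{equation}
Translate a sufficiently wide bump $\chi$ to large $\rho$. The numerator tends to a negative constant and the denominator to zero. Neither fall-off is faster in this case, but every self-adjoint boundary condition gives an operator that is unbounded below. Its negative spectrum is discrete, because infinity is a limit-circle endpoint and the potential decays at the horizon. Thus there are infinitely many growing modes.

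\emph{Vectors.} Let $\nabla^\nu(dX)_{\nu\mu}=m^2X_\mu$ with $m^2\geq0$. The energy associated with $\partial_t$ is a positive definite integral of $dX$ and $mX$. If these are $O(e^{-\Delta\rho})$ with any $\Delta>1$, the energy converges at infinity and no flux escapes there. For a growing mode, the energy density per unit tortoise length and the flux are both $O(\rho^{2\mathrm{Re}\,\Omega})$ at the horizon.

The energy is therefore finite and constant. It is also proportional to $e^{2\mathrm{Re}\,\Omega\,t}$, so it vanishes. Hence $X=0$ if $m>0$, while $X=d(X_t/\Omega)$ is pure gauge if $m=0$.

\emph{Gravitons.} Let $H_{\mu\nu}$ be transverse and traceless, with
\begin{equation}
(\Box+2/\ell^2-m^2)H_{\mu\nu}=0,\qquad m^2>0.\label{FP}
\end{equation}
We use the first-order factorization and null boundary directions familiar from \cite{DD}. The operator $(\mathrm{curl}\,H)_{\mu\nu}=\epsilon_\mu{}^{\alpha\kappa}\nabla_\alpha H_{\kappa\nu}$ preserves symmetric transverse traceless tensors, and its square on them is $\Box+3/\ell^2$. So $H$ is a sum of two modes with
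\[
\mathrm{curl}\,H=\pm\omega H,\qquad \omega=\sqrt{m^2+\ell^{-2}}>1/\ell .
\]
The Killing vectors $K=\partial_t\pm\partial_z$ obey $\nabla_\mu K_\nu=\pm\ell^{-1}\epsilon_{\mu\nu\alpha}K^\alpha$. For either mode and either $K$, the vector $X_\mu=H_{\mu\nu}K^\nu$ therefore satisfies
\begin{equation}
\epsilon_\mu{}^{\alpha\kappa}\nabla_\alpha X_\kappa=(\pm\omega\pm\ell^{-1})X_\mu ,
\end{equation}
with independent signs. Thus $X$ is a Proca field of nonzero mass. It is smooth on the future horizon, and $X,dX=O(e^{-\omega\ell\rho})$ with $\omega\ell>1$.

The vector argument gives $X=0$ for both choices of $K$. Only $H_{\rho\rho}$ can then survive, and it vanishes because $H$ is traceless. So (\ref{FP}) has no growing mode.

Finally, a massless graviton with Brown-Henneaux conditions is described, up to gauge, by two functions of $t\pm z$ \cite{Ban}. Its frequencies are real.

\section{Stability of the EYMBI black string}

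We perturb (\ref{btz}) in units with $A=1$, so that $2\zeta Q^2=s$ and $\sigma=(n-1)(s-1)$. Let $h_{MN}$ and $a_M$ be the perturbations of the metric and the potential. Put $h=h^M{}_M$ and $f_{MN}=D_Ma_N-D_Na_M$. Linearizing (\ref{eom}) gives
\begin{align}
\delta\mathcal R_{MN}={}&2\zeta\,\delta S_{MN}+2\,\delta\zeta\,S_{MN}\nonumber\\
&-\delta\sigma\,g_{MN}-\sigma h_{MN},\label{linE}
\end{align}
\begin{multline}
D^Mf_{MN}+[a^M,F_{MN}]=F_{kl}\nabla_kh_{lN}\\
+\Big(\nabla^Mh_{Mk}-\tfrac12\nabla_kh-\frac{\nabla_k\delta\zeta}{\zeta}\Big)F_{kN},\label{linYM}
\end{multline}
where
\[
\frac{\delta\zeta}{\zeta}=-\frac{(1-\zeta^2)\,\delta\mathcal F}{2\mathcal F},\qquad
\delta\sigma=\frac{\zeta^3\delta\mathcal F}{n+1}.
\]
Write the $\iota(\mathfrak{so}(n))$ component of $a_M$ as $\frac12a_M^{ij}\,\iota E_{ij}$. Then $\delta S_{\mu\nu}=0$ and
\begin{align}
\delta S_{\mu i}&=Q^2f_{\mu k}^{ik},\nonumber\\
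\delta S_{ij}&=Q^2\big(f_{ik}^{jk}+f_{jk}^{ik}+h_{ij}-h_{kk}\delta_{ij}\big),\nonumber\\
\delta\mathcal F&=2Q^2\big(f_{kl}^{kl}-(n-1)h_{kk}\big).\label{dS}
\end{align}

\subsection{Harmonics}

The sphere part of the left side of (\ref{linYM}) is $-\mathcal Sa$, where $\mathcal S$ is the YM Jacobi operator. It annihilates longitudinal fields $D_k\chi$. On transverse fields it equals
\[
(\hat{\mathcal S}a)_l=-D^kD_ka_l+(n-1)a_l+2[F_{kl},a_k].
\]
Let $a$ take values in an irreducible $\mathfrak{so}(n)$-module $V\subset\mathfrak g_{\mathbb C}$, and let $C_n$ denote the quadratic Casimir of $\mathfrak{so}(n)$. On a homogeneous bundle over $S^n$, the operator $-D^kD_k$ is $C_{n+1}$ minus the $C_n$ of the fibre \cite{SS}. The last two terms of $\hat{\mathcal S}$ equal $C_n(\mathbf n\otimes V)-C_n(V)$. Hence, as in \cite{Laq,Sch},
\begin{equation}
\hat{\mathcal S}=C_{n+1}-C_n(V).\label{cas}
\end{equation}
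For the adjoint module, $C_n=2(n-2)$.

The metric perturbation is expanded in scalar harmonics $Y$, transverse harmonics $Y_i$ and transverse traceless harmonics $Y_{ij}$ \cite{RO}. Their levels are $J\geq0$, $J\geq1$ and $J\geq2$, and the last series exists only for $n\geq3$. Put
\[
\lambda=J(J+n-1),\qquad\lambda_\pm=\lambda\pm(n-2).
\]
The eigenvalues of $-\nabla^k\nabla_k$ are $\lambda$, $\lambda-1$ and $\lambda-2$, and those of $C_{n+1}$ are $\lambda$, $\lambda_+$ and $\lambda+2(n-1)$. Define
\begin{gather}
e_k=\nabla_lY\,F_{lk},\qquad \Pi^{ij}=\nabla_iY_j-\nabla_jY_i,\nonumber\\
\hat e_k=Y_lF_{lk}-D_k\Pi/\lambda_-,\nonumber\\
\Sigma_k^{ij}=\nabla_iY_{jk}-\nabla_jY_{ik}.\label{basis}
\end{gather}
Equation (\ref{cas}) and the relation $D^k(Y_lF_{lk})=-\Pi$ are used as follows. One has $-D^kD_k\Pi=\lambda_-\Pi$. The fields $e$, $\hat e$ and $\Sigma$ are transverse, with $\mathcal S$-eigenvalues $\lambda-2(n-2)$, $\lambda_-$ and $\lambda+2$. We also need
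\begin{equation}
(D_k\Pi)^{ik}=\lambda_+Y_i,\qquad
\hat e_k^{ik}=\frac{(n-2)(\lambda-n)}{\lambda_-}\,Y_i .\label{contr}
\end{equation}
The last coefficient is proportional to $\|\hat e\|^2$, so $\hat e=0$ when $n=2$ or $J=1$.

The \emph{coupled sector} consists of all $h_{MN}$, with $a_\mu$ in the span of the $\Pi$ and $a_k$ in the span of the $e_k$, $\hat e_k$, $D_k\Pi$ and $\Sigma_k$. The equations below show that the linearized operator preserves this sector. The operator comes from an action and is symmetric, so it also preserves the orthogonal complement. We call that complement the \emph{decoupled sector}.

For $n=4$, an $\epsilon_{ijkl}$ term in (\ref{Q}) does not change (\ref{dS}) on the coupled sector. Indeed, these fields $a_k^{ij}$ have no totally antisymmetric part, $d\Pi=0$, and the Ricci identity gives $\epsilon_{klm(i}\nabla^ka_{j)}^{lm}=0$.

\subsection{Coupled sector}

Three symmetrizable $2\times2$ mass matrices will occur. In each the off-diagonal entries are positive, so it is diagonalizable with real eigenvalues. Its trace and determinant then decide their signs.

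\emph{Tensor harmonics.} Take $h_{ij}=\chi Y_{ij}$ and $a_k=c\,\Sigma_k$. Then $\delta\mathcal F=0$ and
\begin{align*}
\delta\mathcal R_{ij}&=\tfrac12(\lambda+2n-2-\Box)\chi\,Y_{ij},\\
\delta S_{ij}&=Q^2(\chi-2\lambda_+c)\,Y_{ij}.
\end{align*}
Equations (\ref{linE}) and (\ref{linYM}) become
\begin{equation}
\Box\begin{pmatrix}\chi\\c\end{pmatrix}=
\begin{pmatrix}\lambda+2(n-2)s&4s\lambda_+\\1&\lambda+2\end{pmatrix}
\begin{pmatrix}\chi\\c\end{pmatrix}.
\end{equation}
The determinant is $\lambda\,[\lambda+2+2(n-4)s]$. It is positive because $n\geq3$, $\lambda\geq8$ and $s<2$. Both squared masses are positive, so there is no growing mode.

\emph{Vector harmonics.} A diffeomorphism removes $h_{ij}$, and a gauge transformation removes $D_k\Pi$. This leaves
\[
h_{\mu i}=B_\mu Y_i,\qquad a_\mu=X_\mu\Pi,\qquad a_k=c\,\hat e_k ,
\]
where we set $c=0$ if $\hat e=0$. Here
\begin{align*}
\delta\mathcal R_{\mu i}&=\tfrac12\big[\lambda_+B_\mu-\nabla^\nu(dB)_{\nu\mu}\big]Y_i,\\
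\delta\mathcal R_{ij}&=\nabla^\mu B_\mu\,\nabla_{(i}Y_{j)},\\
\delta S_{ij}&=2Q^2(n-2)\,c\,\nabla_{(i}Y_{j)}.
\end{align*}
If $\hat e\neq0$, the $ij$ Einstein equation gives $\nabla^\mu B_\mu=2s(n-2)c$. The transverse YM equation gives $(\Box-\lambda_-)c=\nabla^\mu B_\mu$. Thus
\begin{equation}
\Box c=[\lambda_-+2s(n-2)]\,c ,
\end{equation}
and $c=0$ in a growing mode. By (\ref{contr}), the $\mu i$ Einstein equation and the $\mu$ YM equation now read
\begin{multline}
\nabla^\nu\begin{pmatrix}dB\\dX\end{pmatrix}_{\nu\mu}=\\
\begin{pmatrix}\lambda-n+2s(n-1)&2s\lambda_+\\1&\lambda_-\end{pmatrix}
\begin{pmatrix}B\\X\end{pmatrix}_\mu .
\end{multline}
The trace is positive, and the determinant is $(\lambda-n)[\lambda_-+2s(n-2)]\geq0$. We obtain Proca fields, together with Maxwell fields at $J=1$ that correspond to the isometries of the sphere. None has a growing mode.

\emph{Scalar harmonics.} Diffeomorphisms remove $h_{\mu i}$ and the traceless part of $h_{ij}$, leaving
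\[
h_{\mu\nu}=H_{\mu\nu}Y,\qquad h_{ij}=2\phi Y\delta_{ij},\qquad a_k=b\,e_k .
\]
With $H=H^\mu{}_\mu$, we find $\delta\mathcal F=-4\mathcal F(\phi+\lambda b/n)Y$ and
\begin{align*}
\delta\mathcal R_{ij}={}&(\lambda-\Box)\phi\,Y\delta_{ij}-\big[\tfrac12H+(n-2)\phi\big]\nabla_i\nabla_jY,\\
\delta S_{ij}={}&2Q^2(n-2)\,b\,\nabla_i\nabla_jY\\
&-2Q^2\big[\lambda b+(n-1)\phi\big]Y\delta_{ij}.
\end{align*}
For $J\geq1$ the YM equation is
\begin{multline*}
\Box b=[\lambda-2(n-2)]b+(4-n)\phi-\tfrac12H\\-2(1-\zeta^2)(\phi+\lambda b/n).
\end{multline*}
Introduce
\[
\mathcal E=\tfrac12H+(n-2)(\phi+2sb),\qquad \eta=\frac{2(n-1)s\zeta^2}{n+1}.
\]
The $ij$ Einstein equation and the YM equation become
\begin{gather}
\mathcal E\,\nabla_i\nabla_jY+(\Box\phi-M_{11}\phi-M_{12}b)\,Y\delta_{ij}=0,\nonumber\\
\Box b=-\mathcal E+M_{21}\phi+M_{22}b,\label{sc}
\end{gather}
where
\begin{align}
M_{11}&=\lambda+2(n-1)(s-1)+\eta,\nonumber\\
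M_{12}&=\lambda(2s+\eta)/n,\qquad M_{21}=2\zeta^2,\nonumber\\
M_{22}&=\lambda(n-2+2\zeta^2)/n+2(n-2)(s-1).\label{M}
\end{align}
There are three cases.

For $J\geq2$, the traceless part of (\ref{sc}) gives $\mathcal E=0$, and $M$ is the mass matrix. Since $M_{22}\geq\lambda\zeta^2$ and $\lambda\geq6$,
\[
\det M\geq\lambda\zeta^2\Big[\lambda+\eta-\frac{4s+2\eta}{n}\Big]\geq\lambda\zeta^2(\lambda-2s)>0 .
\]
Thus $\phi=b=0$ in a growing mode.

For $J=1$ we have $\nabla_i\nabla_jY=-Y\delta_{ij}$ and $\lambda=n$. The two columns of $M$ have equal sums, and adding the two equations (\ref{sc}) gives
\begin{equation}
\Box(\phi+b)=(M_{11}+2\zeta^2)(\phi+b).
\end{equation}
Hence $\phi+b=0$ in a growing mode. The residual diffeomorphism $\xi_i=\xi\nabla_iY$, $\xi_\mu=-\partial_\mu\xi\,Y$ shifts $(\phi,b)$ by $(-\xi,\xi)$. We use it to set $\phi=b=0$, and (\ref{sc}) again gives $\mathcal E=0$.

For $J=0$ the field $b$ is absent and $\Box\phi=M_{11}\phi$ with $M_{11}>0$. So $\phi=0$ here as well.

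With $\phi=b=0$, the remaining Einstein equations are
\begin{gather*}
\delta\mathcal R^{(3)}_{\mu\nu}[H]+(\lambda/2+2/\ell^2)H_{\mu\nu}=0,\\
\nabla^\nu H_{\mu\nu}=\nabla_\mu H\qquad(J\geq1).
\end{gather*}
For $J=0$ they describe the massless graviton. For $J\geq1$, the relation $\mathcal E=0$ gives $H=0$, and they reduce to (\ref{FP}) with $m^2=\lambda$. Neither has a growing mode.

\emph{The coupled sector is therefore stable for all $n$ and $\beta$.} In particular, no growing mode perturbs the metric, and there is no GL instability at any length.

\subsection{Decoupled sector}

Here $h_{MN}=0$. Also $\delta\mathcal F=0$, because $\int Y\delta\mathcal F$ is proportional to the overlap of $a_k$ with $e_k$. We gauge away the longitudinal part of $a_k$. Equation (\ref{linYM}) then describes vectors whose squared masses are eigenvalues of $-D^kD_k\geq0$, and scalars whose squared masses are the transverse eigenvalues of $\mathcal S$. By Sec.~IV, the only issue is whether these scalars obey the BF bound.

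On longitudinal fields, $\hat{\mathcal S}D\chi=D(-D^kD_k\chi)$. Every negative mode of $\hat{\mathcal S}$ is thus transverse, and it suffices to minimize (\ref{cas}).

Let $V$ have highest weight $w_1\geq\dots\geq w_{\lfloor n/2\rfloor}\geq0$. For even $n$ the sign of the last entry is immaterial. Put
\[
|V|=\sum_iw_i,\qquad C_n(V)=\sum_iw_i(w_i+n-2i).
\]
Let $\delta_V=1/4$ if $n$ is odd and the $w_i$ are half-integers, and let $\delta_V=0$ otherwise. We use two standard rules \cite{GW,Feg}:
\begin{enumerate}
\item The product $\mathbf n\otimes V$ contains, once each, the dominant weights obtained by changing one $w_j$ by $\pm1$. Its only other component is $V$ itself, which occurs when $n$ is odd and the last entry is positive.
\item A representation $\Lambda$ of $Spin(n+1)$ occurs in the sections of the bundle with irreducible fibre $V'$ exactly when $\Lambda_1\geq w_1'\geq\Lambda_2\geq w_2'\geq\cdots$, with an absolute value on the last entry. It then occurs once.
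\end{enumerate}
By the second rule, the smallest $C_{n+1}$ on these sections is $C_n(V')+|V'|+\delta_V$. By the first, (\ref{cas}) can be negative only if $V'$ is obtained by lowering an entry $w_j\geq1$. Its minimum for that $V'$ is
\[
|V|+\delta_V-n-2w_j+2j .
\]
This is smallest for the first entry that can be lowered. That entry has $j=j_V$, the number of entries equal to $w_1$. Define
\begin{equation}
\gamma(V)=n+2w_1-2j_V-|V|-\delta_V\quad(w_1\geq1),\label{gamma}
\end{equation}
and set $\gamma(V)=0$ if $w_1<1$. Negative modes exist exactly when $\gamma(V)>0$, and the lowest eigenvalue is then $-\gamma(V)$.

All fields with values in $\mathfrak m$ are decoupled. It remains to examine $\iota(\mathfrak{so}(n))$.
\begin{itemize}
\item For $n=2$ and $n=4$, $\gamma=0$.
\item For $n\geq5$, a negative mode needs $C_{n+1}<2(n-2)$, so $\Lambda$ is the trivial or the vector representation. Now $\mathbf n\otimes\mathfrak{so}(n)$ contains no singlet and one copy of $\mathbf n$. The only negative modes are therefore the $e_k$ with $J=1$. These are the familiar YM instabilities of the sphere \cite{BL}, but they belong to the coupled sector, where gravity removes them.
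\item For $n=3$, the field $a_k^{ij}=\epsilon_{kij}$ is decoupled and has $m^2=-2$. It violates the BF bound, since $1/\ell^2\leq3/5$.
\end{itemize}
Combining these facts with (\ref{ell}) gives our main result.

\emph{The EYMBI black string (\ref{btz}) is stable if and only if $n\neq3$ and}
\begin{equation}
\boxed{\;\gamma(V)\leq\frac{n(n-1)\,\zeta}{2(n+1+\zeta)}\;}\label{crit}
\end{equation}
\emph{for every irreducible $\mathfrak{so}(n)$-module $V\subset\mathfrak m_{\mathbb C}$. Otherwise it has infinitely many growing modes that are uniform along the string, for every self-adjoint boundary condition.}

Here $\zeta\in(0,1]$ is fixed by $\beta Q$ through (\ref{p}) with $p=1$.

The instability does not depend on the anti-de Sitter boundary. On any string of Sec.~III, let $a_k$ be $e^{\Omega t}c(x)$ times a decoupled eigenmode of eigenvalue $-\gamma$. The variations (\ref{dS}) still vanish, and the YM equation is
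\begin{equation}
\big(UZR^{n-2}\zeta c'\big)'=UZR^{n-2}\zeta\Big(\frac{\Omega^2}{U^2}-\frac{\gamma}{R^2}\Big)c .
\end{equation}
If $\gamma>A^2/\ell^2$, then (\ref{ray}) supplies a compactly supported function on which the associated quadratic form is negative at $R_h=A$. By continuity the form remains negative for $R_h$ slightly above $A$. The negative part of the potential, $-\gamma U^2/R^2$, is then bounded and vanishes at both ends, so there is a bound state with $\Omega>0$. \emph{Whenever the limiting string is unstable, so are the asymptotically flat strings close to it.}

\section{EYM black string}

For $\beta\to\infty$ we have $\zeta=1$ and $A^2=Q^2(n+2)/(n+1)$. The criterion becomes $n\neq3$ and
\begin{equation}
\gamma(V)\leq\frac{n(n-1)}{2(n+2)} .
\end{equation}
The right side of (\ref{crit}) increases with $\zeta$, so the Born-Infeld term can only destabilize the string. The first three examples below are independent of $\beta$.

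For the Wu-Yang strings of \cite{MH}, $G=SO(n+1)$ and $\gamma(\mathbf n)=n-1$. This is more than twice the bound in (\ref{crit}), so all of these strings are unstable.

For $G=SO(n)$ the metric is the same, but $\mathfrak m=0$. The string is stable for every $n\neq3$, and it is non-abelian for $n\geq4$. The seven-dimensional string with $G=SU(2)$ and an instanton on $S^4$ is stable for the same reason.

Singlets and basic spinors have $\gamma=0$. Therefore the embeddings
\begin{gather*}
\mathfrak{so}(9)\subset\mathfrak f_4,\qquad\mathfrak{so}(10)\subset\mathfrak e_6,\\
\mathfrak{so}(12)\subset\mathfrak e_7,\qquad\mathfrak{so}(16)\subset\mathfrak e_8,
\end{gather*}
for which $\mathfrak m$ contains only such modules, give stable strings in $12$, $13$, $15$ and $19$ dimensions.

The dependence on $\beta$ can be decisive. Take $n=5$ and the diagonal embedding in $SO(5)\times SO(5)$. Then $\mathfrak m$ has weight $(1,1)$ and $\gamma=1$, so (\ref{crit}) requires $\zeta\geq2/3$. This string exists for $8\beta^2Q^2>20$ and is stable exactly for $8\beta^2Q^2\geq81$.

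Finally, consider the five-dimensional EYM string of \cite{MH}. It has $A^2=4Q^2/3$ and $\ell=2A$. For $J\geq2$ the eigenvalues of (\ref{M}) are $J(J-1)$ and $(J+1)(J+2)$. They agree with the abelian spectrum of \cite{DeW}, which is an independent check. With $G=U(1)$ the string is stable. With $G=SO(3)$ it has an additional scalar with $m^2\ell^2=-4$ and is unstable.

\section{Conclusion}

The magnetic black strings of \cite{MH} are near-horizon limits of asymptotically flat EYMBI strings, which exist in every dimension $d+1\geq5$. The limiting strings have positive heat capacity and no GL instability. Their stability under arbitrary linear modes is decided by the gauge group, its embedding and the Born-Infeld parameter, through (\ref{crit}). The original Wu-Yang choice always fails this test, whereas $SO(d-2)$ passes it in every spacetime dimension except six.

These are statements about linear modes. We have not proved nonlinear stability. For the asymptotically flat strings we have proved existence, uniqueness and an instability result, but not stability.

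\end{document}
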